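\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{\Large\bf A short proof of the $L\log L$ criterion for\\ supercritical branching Hunt processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the Kesten--Stigum theorem of Liu, Ren and Song for branching Hunt processes. Both directions follow from one identity for the Laplace transform of the additive martingale at a finite time. No spine, change of measure, truncation or ergodic theorem is needed.
\end{abstract}

\section{Introduction}

Let $Z_n$ be the size of the $n$-th generation of a Galton--Watson process whose offspring number $L$ has a finite mean larger than one. Kesten and Stigum \cite{KS} showed that the martingale $Z_n/(EL)^n$ has a non-degenerate limit exactly when $E(L\log^+L)<\infty$, where $\log^+r=\max(\log r,0)$. Lyons, Pemantle and Peres \cite{LPP} reproved this by size-biasing the family tree, and Liu, Ren and Song \cite{LRS} carried that method over to branching Hunt processes. This paper gives a shorter proof of the theorem of \cite{LRS}. We begin with the model.

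Let $E$ be a locally compact separable metric space, $m$ a Radon measure on $E$ with full support, and $Y=\{Y_t,\Pi_x\}$ a Hunt process on $E$ with cemetery $\Delta$. All functions on $E$ are Borel and are given the value $0$ at $\Delta$.

\begin{assumption}\label{a1}
$Y$ has a strictly positive transition density with respect to $m$.
\end{assumption}

Particles move independently as copies of $Y$. A particle at $x\in E$ dies at rate $\beta(x)$ and is then replaced, with probability $p_k(x)$, by $k$ particles at $x$. Write
\[
\psi(x,z)=\sum_{k\ge0}p_k(x)z^k,\qquad A(x)=\sum_{k\ge0}kp_k(x).
\]
The functions $\beta\ge0$ and $A$ are assumed bounded. The point measure $X_t$ of the particles in $E$ at time $t$ defines the $(Y,\beta,\psi)$-branching Hunt process. Its law, and the corresponding expectation, are denoted by $P_\mu$ when $X_0$ is the finite point measure $\mu$, and by $P^x$ when $\mu=\delta_x$. We write $\langle f,\mu\rangle$ for $\int f\,d\mu$.

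For bounded $b$ put $e_b(t)=\exp(-\int_0^tb(Y_s)\,ds)$, and define
\[
K_tf(x)=\Pi_x[e_\beta(t)f(Y_t)],\qquad T_tf(x)=\Pi_x[e_{(1-A)\beta}(t)f(Y_t)].
\]
Besides the branching Markov property, we use two standard formulas for this model. Let $f\ge0$. The first moment formula is $P^x\langle f,X_t\rangle=T_tf(x)$. Conditioning on the first fission shows that $v_t(x)=P^x[1-e^{-\langle f,X_t\rangle}]$ satisfies
\begin{equation}\label{first}
v_t=K_t(1-e^{-f})+\int_0^tK_{t-s}\big[\beta\,(1-\psi(\cdot,1-v_s))\big]\,ds .
\end{equation}

\begin{assumption}\label{a2}
There are $\lambda_1>0$ and functions $\phi,\widetilde\phi:E\to(0,\infty)$ such that, with $\nu(f)=\int_Ef\widetilde\phi\,dm$,
\[
T_t\phi=e^{\lambda_1t}\phi,\qquad \nu(T_tf)=e^{\lambda_1t}\nu(f),\qquad \nu(\phi)=1
\]
for all $t\ge0$ and $f\ge0$.
\end{assumption}

\begin{assumption}\label{a3}
There is a constant $c_1$ such that $T_1f\le c_1\nu(f)\phi$ for all $f\ge0$.
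\end{assumption}

These three assumptions hold in the setting of \cite{LRS}. There $\lambda_1>0$ is the principal eigenvalue, $\phi$ and $\widetilde\phi$ are the right and left principal eigenfunctions, and Assumption \ref{a3} is the case $t=1$ of the intrinsic ultracontractivity assumed for all $t>0$. We will not need the additional requirements of \cite{LRS} that the transition density be bounded and continuous and that $p_0=p_1=0$.

By the Markov property, the first moment formula and Assumption \ref{a2},
\[
W_t=e^{-\lambda_1t}\langle\phi,X_t\rangle
\]
is a non-negative martingale. Let $W_\infty$ be its almost sure limit. For $\mu\ne0$, set $M_\infty(\phi)=W_\infty/\langle\phi,\mu\rangle$. This limit is called non-degenerate if $P_\mu(M_\infty(\phi)>0)>0$. Whether it is so depends on
\[
l(x)=\sum_{k\ge2}k\phi(x)\log^+(k\phi(x))\,p_k(x).
\]

Asmussen and Hering \cite{AH} settled this question for a class of branching diffusions. They used a truncation argument to get a criterion in terms of $X_t$, and then translated it into one in terms of $l$. Bansaye, Berah and Cloez \cite{BBC} have developed the truncation method into a sufficient condition under weaker ergodicity assumptions. The proof in \cite{LRS} first builds the spine decomposition. For necessity it then combines exponential ergodicity of the spine, a second moment estimate, and a zero-one law for Harris recurrent processes. Ren and Song \cite{RS} extended that proof to $p_0\not\equiv0$.

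Our argument belongs to the older tradition of Laplace transforms; see \cite{AN,Do,B}, and \cite{KW} for branching Markov chains. The closest works are those of Hering \cite{H} on branching diffusions and of Ren, Song and Zhang \cite{RSZ} on superprocesses, both of which construct a Seneta--Heyde normalization. In \cite{RSZ} the $L\log L$ criterion is deduced from that construction, which needs backward iterates of the nonlinear semigroup and uniform asymptotics for the mean semigroup. Integrating the nonlinear equation against the left eigenfunction is also a known device; see for instance \cite{LRSS} in the subcritical case. Our observation is that, applied directly to $W_t$ at finite times, this device gives both directions of the criterion, so that neither the construction nor the asymptotics is needed.

\begin{thm}\label{main}
Let $X$ be a $(Y,\beta,\psi)$-branching Hunt process satisfying Assumptions \ref{a1}--\ref{a3}, and let $\mu$ be a nonzero finite point measure on $E$. Then $M_\infty(\phi)$ is non-degenerate under $P_\mu$ if and only if
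\begin{equation}\label{LlogL}
\int_E\widetilde\phi(x)\beta(x)l(x)\,m(dx)<\infty .
\end{equation}
When \eqref{LlogL} holds, $P_\mu[M_\infty(\phi)]=1$.
\end{thm}

Put $h(x)=P^x[W_\infty]$. Fatou's lemma gives $h\le\phi$, and the branching property gives $P_\mu[W_\infty]=\langle h,\mu\rangle$. It is therefore enough to show that \eqref{LlogL} implies $h=\phi$, and that $h\not\equiv0$ implies \eqref{LlogL}.

Section 2 derives the identity on which the proof rests, and Section 3 proves Theorem \ref{main}.

\section{An identity for Laplace transforms}

For $\theta>0$ and $t\in[0,\infty]$, let $w_t(\theta)$ be the function
\[
x\mapsto P^x\big[1-e^{-\theta W_t}\big].
\]
By bounded convergence, $w_t(\theta)\to w_\infty(\theta)$ pointwise as $t\to\infty$. The conditional mean of $W_\infty$ given the process up to time $t$ is at most $W_t$, by Fatou's lemma. Since $1-e^{-z}$ is increasing, concave and at most $z$, we obtain
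\begin{equation}\label{w}
w_\infty(\theta)\le w_t(\theta)\le\theta\phi,\qquad w_\infty(\theta)\le\theta h,\qquad w_\infty(r)\ge r\,w_\infty(1)\quad(0<r\le1).
\end{equation}

For $k\ge2$, $z\ge0$ and a function $f\ge0$, define
\[
\rho_k(z)=\big((1-z)^+\big)^k-1+kz,\qquad R[f](x)=\beta(x)\sum_{k\ge2}p_k(x)\rho_k(f(x)).
\]
We have $\rho_k(0)=0$ and $0\le\rho_k'(z)\le\min(k,k^2z)$. Hence $R[f]$ is non-negative and nondecreasing in $f$, and
\begin{equation}\label{rho}
(kz-1)^+\le\rho_k(z)\le\min(kz,k^2z^2).
\end{equation}
For $0\le f\le1$ we have $\beta\,(1-\psi(\cdot,1-f))=A\beta f-R[f]$, so $R$ is the nonlinear part of \eqref{first}.

\begin{lemma}\label{identity}
For $\theta>0$ and $0\le t<\infty$,
\begin{equation}\label{key}
\nu(w_t(\theta))+\int_0^te^{\lambda_1s}\,\nu\big(R[w_{t-s}(\theta e^{-\lambda_1s})]\big)\,ds
=e^{\lambda_1t}\,\nu\big(1-\exp(-\theta e^{-\lambda_1t}\phi)\big).
\end{equation}
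The right side is at most $\theta$ and tends to $\theta$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Take $f=\theta e^{-\lambda_1t}\phi$ and $g=1-e^{-f}$. Equation \eqref{first} reads
\[
v_r=K_rg+\int_0^rK_{r-s}F_s\,ds,\qquad\text{where } F_s=A\beta v_s-R[v_s].
\]
Multiply the identity $e_{-A\beta}(r)-1=\int_0^re_{-A\beta}(s)(A\beta)(Y_s)\,ds$ by $e_\beta(r)q(Y_r)$, with $q$ bounded, and use the Markov property at time $s$. This gives Duhamel's formula
\[
T_rq-K_rq=\int_0^rT_{r-s}(A\beta K_sq)\,ds.
\]
The functions $g$, $v_s$ and $F_s$ are uniformly bounded, so the last two displays and Fubini's theorem yield
\begin{align*}
\int_0^tT_{t-r}(A\beta v_r)\,dr&=(T_t-K_t)g+\int_0^t(T_{t-s}-K_{t-s})F_s\,ds\\
&=T_tg+\int_0^tT_{t-s}F_s\,ds-v_t .
\end{align*}
Substituting for $F_s$ and cancelling, we get
\begin{equation}\label{mild}
v_t+\int_0^tT_sR[v_{t-s}]\,ds=T_tg .
\end{equation}
Our choice of $f$ makes $v_{t-s}=w_{t-s}(\theta e^{-\lambda_1s})$. All terms in \eqref{mild} are non-negative, so applying $\nu$ and Assumption \ref{a2} gives \eqref{key}. The last assertion holds because $a(1-e^{-\theta\phi/a})$ increases to $\theta\phi$ as $a\uparrow\infty$, and $\nu(\phi)=1$.
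\end{proof}

\begin{remark}
Equation \eqref{mild} has a counting interpretation, which is not used below. Mark each particle alive at time $t$ independently, with probability $g$ evaluated at its position. The mean number of marks is $T_tg$, and $v_t$ is the probability of at least one mark. At a fission where $j$ children have marked descendants, count $(j-1)^+$. These counts add up to the number of marks beyond the first, and the integral in \eqref{mild} is the mean of their sum.
\end{remark}

\section{Proof of the main result}

We will bound the integral in \eqref{key} from above and from below by means of
\begin{equation}\label{J}
J(\theta):=\int_0^\theta\nu(R[r\phi])\,\frac{dr}{r^2}
=\frac{\lambda_1}{\theta}\int_0^\infty e^{\lambda_1s}\,\nu\big(R[\theta e^{-\lambda_1s}\phi]\big)\,ds,
\end{equation}
where the two integrals are related by $r=\theta e^{-\lambda_1s}$. Two lemmas are needed. The first is a version of the classical integral test for an $L\log L$ moment.

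\begin{lemma}\label{test}
For each $\theta>0$, $J(\theta)<\infty$ if and only if \eqref{LlogL} holds.
\end{lemma}

\begin{proof}
Fix $x\in E$ and $k\ge2$, and put $y=k\phi(x)$. By \eqref{rho}, $\rho_k(r\phi(x))$ lies between $(ry-1)^+$ and $\min(ry,r^2y^2)$. Integrating these bounds, with the range split at $r=1/y$, gives
\[
y\log^+(\theta y)-y\le\int_0^\theta\rho_k(r\phi(x))\,\frac{dr}{r^2}\le y\log^+(\theta y)+y .
\]
So the middle term is within $(1+|\log\theta|)y$ of $y\log^+y$. Multiply by $\beta(x)p_k(x)$, sum over $k$ and apply $\nu$. The total error is at most $(1+|\log\theta|)\|A\beta\|_\infty$, so $J(\theta)$ and $\nu(\beta l)$ are finite together.
\end{proof}

The second lemma shows that if $W_\infty$ is non-degenerate from one starting point, then the upper bound $w_\infty(r)\le r\phi$ can be reversed up to a constant.

\begin{lemma}\label{lower}
{\rm(1)} $h=e^{-\lambda_1}T_1h$.

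{\rm(2)} If $h\not\equiv0$, there is $c>0$ such that $w_\infty(r)\ge cr\phi$ for all $0<r\le1$.
\end{lemma}

\begin{proof}
(1) Given $X_1=\sum_i\delta_{y_i}$, the branching property gives
\begin{equation}\label{branch}
W_\infty=e^{-\lambda_1}\sum_iW^{(i)},
\end{equation}
where $W^{(i)}$ is distributed as $W_\infty$ under $P^{y_i}$. Now take expectations.

(2) By Assumption \ref{a1}, each measure $T_1(x,\cdot)$ has the same null sets as $m$. So (1) and $h\not\equiv0$ imply first that $m(h>0)>0$, and then that $h>0$ everywhere. Consequently $f:=w_\infty(e^{-\lambda_1})$ is strictly positive.

The sets $\{f<\varepsilon\phi\}$ decrease to the empty set as $\varepsilon\downarrow0$. Since $\nu(\phi)=1$, we can fix $\varepsilon>0$ so that $B=\{f<\varepsilon\phi\}$ satisfies $c_1\nu(\phi1_B)\le1/2$. By Assumptions \ref{a2} and \ref{a3},
\[
T_1f\ge\varepsilon\big(T_1\phi-T_1(\phi1_B)\big)\ge\varepsilon\big(e^{\lambda_1}-\tfrac12\big)\phi\ge\tfrac{\varepsilon}{2}\,\phi .
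\]
Now use \eqref{branch} on the event that the initial particle has had no fission by time $1$. This gives
\[
w_\infty(1)\ge K_1f\ge e^{-\|A\beta\|_\infty}T_1f\ge c\phi,\qquad c=\tfrac\varepsilon2\,e^{-\|A\beta\|_\infty}.
\]
The last inequality in \eqref{w} extends the bound to $0<r\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that \eqref{LlogL} holds. By \eqref{w},
\[
w_{t-s}(\theta e^{-\lambda_1s})\le\theta e^{-\lambda_1s}\phi,
\]
so the integral in \eqref{key} is at most $\theta J(\theta)/\lambda_1$. Let $t\to\infty$ in \eqref{key}, using dominated convergence in the first term, and divide by $\theta$. We obtain
\[
\nu(h)\ge\frac{\nu(w_\infty(\theta))}{\theta}\ge1-\frac{J(\theta)}{\lambda_1}.
\]
By Lemma \ref{test}, $J(1)<\infty$, and hence $J(\theta)\to0$ as $\theta\downarrow0$. Thus $\nu(h)\ge1=\nu(\phi)$. As $h\le\phi$, it follows that $h=\phi$ $m$-a.e. Lemma \ref{lower}(1) and Assumption \ref{a1} then give $h=e^{-\lambda_1}T_1\phi=\phi$ everywhere.

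Conversely, suppose that $h\not\equiv0$. By \eqref{w} and Lemma \ref{lower}(2),
\[
w_{t-s}(e^{-\lambda_1s})\ge w_\infty(e^{-\lambda_1s})\ge ce^{-\lambda_1s}\phi .
\]
Hence \eqref{key} with $\theta=1$ shows that, for every $t$,
\[
\int_0^te^{\lambda_1s}\,\nu\big(R[ce^{-\lambda_1s}\phi]\big)\,ds\le1 .
\]
By \eqref{J} this means $J(c)\le\lambda_1/c<\infty$, and Lemma \ref{test} gives \eqref{LlogL}.
\end{proof}

\begin{remark}
Assumption \ref{a3} was used only in Lemma \ref{lower}(2). So \eqref{LlogL} implies $P_\mu[M_\infty(\phi)]=1$ under Assumptions \ref{a1} and \ref{a2} alone. This agrees with the results of Andr\'e and Duchamps \cite{AD} for Galton--Watson processes with countably many types. They show that under positive recurrence alone, the analogue of \eqref{LlogL} is sufficient but not necessary.
\end{remark}

\end{document}
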